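\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}
\newcommand{\MLS}{\mathrm{MLS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Leg}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Marked length spectrum, area and Busemann functions]{Marked length spectrum and area of surfaces via Busemann functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23; Secondary 53C22, 53C60}
\keywords{Marked length spectrum, Holmes--Thompson area, Busemann function, Anosov flow, conjugate points}

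\begin{abstract}
Cossarini and Sabourau recently proved that if a reversible Finsler metric on a closed surface has an Anosov geodesic flow, then no reversible Finsler metric with a larger marked length spectrum has a smaller area.
We give a short direct proof, in which a mixed area built from Busemann functions is shown to lie between the two areas.
The tools are the Morse lemma, the invariance of the Liouville measure and Stokes' formula.
The proof also applies to irreversible metrics, and to every reference metric without conjugate points on a surface of negative Euler characteristic.
This answers, for surfaces, a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Finsler metric~$F$, not necessarily reversible, on a closed surface~$M$.
Its \emph{marked length spectrum} assigns to each free homotopy class~$\alpha$ of oriented loops the number
\[
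\MLS_F(\alpha)=\inf_{c\in\alpha}\length_F(c).
\]
The orientation of the loops plays no role when $F$ is reversible.
We write $\MLS_{F_0}\le\MLS_F$ when this inequality holds on every class.
Area always means Holmes--Thompson area.

\medskip

Burns and Katok~\cite{BK} asked whether a negatively curved Riemannian metric can be recovered from its marked length spectrum.
On surfaces it can, by the work of Croke~\cite{Cro} and Otal~\cite{Otal}, and Guillarmou, Lefeuvre and Paternain~\cite{GLP} have since treated Riemannian metrics with Anosov geodesic flow.
For an inequality between the spectra, the first result on surfaces of this kind is due to Croke and Dairbekov.

\begin{theorem}[\cite{CD}] \label{theo:CD}
Two negatively curved Riemannian metrics $g_0$ and~$g$ on a closed surface with $\MLS_{g_0}\le\MLS_g$ satisfy $\area(g_0)\le\area(g)$.
\end{theorem}

Cossarini and Sabourau removed every assumption on the second metric.

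\begin{theorem}[{\cite[Theorem~1.2]{CS}}] \label{theo:CS}
Let $F_0$ and~$F$ be reversible Finsler metrics on a closed surface, and assume that the geodesic flow of~$F_0$ is Anosov.
Then $\MLS_{F_0}\le\MLS_F$ implies
\[
\area(F_0)\le\area(F).
\]
\end{theorem}

Their proof extends Bonahon's intersection form to arbitrary Finsler metrics and replaces both metrics by weighted systems of curves.
It draws on the equidistribution theorems of Irie and Liu--Liu, on a theorem of de Graaf and Schrijver about graphs on surfaces, and on the stability of Anosov flows.
The proof given here needs none of these, and it yields a more general statement.

\begin{theorem} \label{theo:main}
Let $F_0$ and~$F$ be Finsler metrics, possibly irreversible, on a closed surface of negative Euler characteristic, and assume that $F_0$ has no conjugate points.
Then $\MLS_{F_0}\le\MLS_F$ implies
\[
\area(F_0)\le\area(F).
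\]
\end{theorem}

Theorem~\ref{theo:CS} is a special case; see Section~\ref{sec:proof}.
It is asked in~\cite[\S15]{CS} whether the absence of conjugate points can replace the Anosov assumption.
The torus, and hence the Klein bottle, is covered by~\cite[Theorem~1.3]{CS}, a consequence of~\cite{BI}.
Theorem~\ref{theo:main} therefore completes the positive answer for surfaces.

\medskip

The closest earlier argument is Ivanov's proof of the filling minimality of Finsler discs~\cite{Iva}.
We take from it the idea of bounding an area through the cyclic order of the differentials of distance functions, which Ivanov credits to Burago--Ivanov~\cite{BI} and Croke--Kleiner.
We also take from it the use of a supremum formula, going back to McShane~\cite{McS}, to turn distance functions of~$F_0$ into Lipschitz functions for~$F$.
The idea of passing through a mixed term is that of~\cite{CD}.
The facts on rays and Busemann functions in Section~\ref{sec:busemann} are essentially known; see~\cite{Mor,MH,Gre,Sch,Sch2}, and~\cite{Pet} for a recent use of the cyclic order on tori.
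We prove them for completeness.
What we add is the mixed area of Section~\ref{sec:mixed} and its two estimates.

\medskip

Section~\ref{sec:outline} explains the strategy.
Section~\ref{sec:finsler} collects the background and converts the hypothesis into an inequality between distances.
Busemann functions are constructed in Section~\ref{sec:busemann}, and the mixed area is estimated in Section~\ref{sec:mixed}.
The theorems are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:open} raises a question.

\medskip

\emph{AI disclosure:} This article was written by an AI model.

\section{Outline of the proof of the main theorem} \label{sec:outline}

The proof of Theorem~\ref{theo:CD} in~\cite{CD} is the chain of inequalities
\[
i(\lambda_0,\lambda_0)\le i(\lambda_0,\lambda)\le i(\lambda,\lambda)
\]
between intersection numbers of the Liouville currents of the two metrics.
The outer terms are proportional to the areas.
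Each inequality is obtained by approximating a Liouville current by length-minimizing closed geodesics.
Such an approximation is not available for an arbitrary metric~$F$, which may have many nonminimizing geodesics.

\medskip

We construct a middle term out of minimizing geodesics only.
Let $X$ be the universal cover of~$M$ and $S$ its circle at infinity.
Each $\xi\in S$ gives Busemann functions $b^0_\xi$ and~$b_\xi$ for $F_0$ and~$F$.
At a point $x\in X$, their differentials $p(x,\xi)$ and $q(x,\xi)$ turn once around the unit co-circles of $F_0$ and~$F$ as $\xi$ goes around~$S$.
The first moves continuously, while the second may jump.
Writing $\delta$ for the differential in the variable~$\xi$, we set
\[
\A=\frac1{2\pi}\int_M\oint_S q\wedge\delta p=\frac1{2\pi}\int_M\oint_S p\wedge\delta q.
\]

The first expression is the integral, for the Liouville measure of~$F_0$, of the rate at which $b_\xi$ grows along the $F_0$-geodesics heading to~$\xi$.
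The hypothesis forces this rate to be at least one in the long run, so $\area(F_0)\le\A$.

In the second expression, Stokes' formula allows us to add to~$b^0_\xi$ any continuous function of $(x,\xi)$ that is Lipschitz in~$x$ and invariant under deck transformations.
The hypothesis lets us choose this function so that the sum is almost $1$-Lipschitz for~$F$.
Its differential then lies almost in the unit co-disc of~$F$, and convexity gives $\A\le\area(F)$.

\section{Finsler metrics and minimizing geodesics} \label{sec:finsler}

From here to the end of Section~\ref{sec:mixed}, the surface $M$ is closed and oriented, and has genus at least two.
We refer to~\cite{BCS} for basic Finsler geometry.

\begin{definition}
A \emph{Finsler metric} is a function $F:TM\to[0,\infty)$, positively homogeneous of degree one, such that away from the zero section $F$ is smooth and positive and $F^2$ has positive definite fiberwise Hessian.
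Let $U_x\subseteq T_xM$ be its unit circle, $B_x^*\subseteq T_x^*M$ its dual unit disc, and $U_x^*=\partial B_x^*$.
The \emph{Legendre transform} $\Leg:U_x\to U_x^*$ sends $v$ to the only covector of~$B_x^*$ taking the value~$1$ on~$v$.
It is an orientation-preserving diffeomorphism.
\end{definition}

The wedge product of two covectors at~$x$ lies in the oriented line $\Lambda^2T_x^*M$, so such products can be compared.
We reserve $d$ for differentials along the surface and write $\delta$ for differentials along a circle, with $x$ fixed.

\begin{definition}
The \emph{Liouville measure} $m$ on the unit tangent bundle $UM$ and the \emph{Holmes--Thompson area} are given by
\begin{equation} \label{eq:liouville}
\begin{split}
\int_{UM}f\,dm&=\int_M\oint_{U_x^*}f(\Leg^{-1}\eta)\;\eta\wedge\delta\eta,\\
2\pi\area(F)=m(UM)&=\int_M\oint_{U_x^*}\eta\wedge\delta\eta .
\end{split}
\end{equation}
Thus $\pi\area(F)$ is the symplectic volume of the unit co-disc bundle.
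The measure $m$ is the usual contact volume, and the geodesic flow preserves it.
\end{definition}

Both of our estimates rest on the following identity.

\begin{lemma} \label{lem:wedge}
Let $\eta(s)$ be a positive regular parametrization of~$U_x^*$, and let $v(s)=\Leg^{-1}\eta(s)$.
Then $\eta\wedge\dot\eta>0$, and every $a\in T_x^*M$ satisfies
\[
a\wedge\dot\eta=a(v)\;\eta\wedge\dot\eta .
\]
\end{lemma}

\begin{proof}
The positivity holds because the convex set $B_x^*$ contains the origin in its interior.
The function $t\mapsto\eta(t)(v(s))$ is maximal at $t=s$, so $\dot\eta(v)=0$.
The covector $a-a(v)\eta$ also vanishes on~$v$, so it is proportional to~$\dot\eta$.
\end{proof}

Fix a hyperbolic metric on~$M$ and write $M=X/\Gamma$, where $X$ is the Poincar\'e disc, with boundary circle~$S$.
We lift $F$ to~$X$ and denote by $d_F(x,y)$ the least length of a path from $x$ to~$y$.
This possibly asymmetric distance is bi-Lipschitz equivalent to the hyperbolic one.
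For $g\in\Gamma$, the corresponding free homotopy class has length $\MLS_F(g)=\min_x d_F(x,gx)$.
Geodesics have unit speed, and a \emph{ray} is a minimizing geodesic defined on $[0,\infty)$.

If $F$ has no conjugate points, then any two points of~$X$ are joined by exactly one geodesic, so all geodesics of~$X$ are minimizing.
This is the Cartan--Hadamard theorem; see~\cite[Chapter~9]{BCS}.
For arbitrary~$F$, minimizing geodesics are uniform hyperbolic quasi-geodesics, so the Morse lemma applies to them; see~\cite{Mor}, \cite[Theorem~III.H.1.7]{BH} and~\cite[\S2]{Sch}.

\begin{theorem}[Morse lemma] \label{theo:morse}
There is a constant $D$, depending on~$F$, such that every minimizing segment, ray or line of~$F$ has endpoints in $X\cup S$ and lies at hyperbolic Hausdorff distance at most~$D$ from the hyperbolic geodesic with the same endpoints.
\end{theorem}

In particular, if minimizing segments or rays ending at $z_n\in X\cup S$ converge to a ray, then $z_n$ converges to the endpoint of that ray.

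\medskip

The hypothesis on the spectra is used only through the next proposition.
Statements of this type are standard for hyperbolic groups; compare~\cite{OR}.

\begin{proposition} \label{prop:distance}
If $F_0$ has no conjugate points and $\MLS_{F_0}\le\MLS_F$, then there is a constant $C\ge0$ such that
\begin{equation} \label{eq:distance}
d_{F_0}(x,y)\le d_F(x,y)+C\qquad\text{for all }x,y\in X.
\end{equation}
\end{proposition}

\begin{proof}
Fix $o\in X$.
If the conclusion fails, then by cocompactness there are $g_n\in\Gamma$ with $d_{F_0}(o,g_no)-d_F(o,g_no)\to\infty$.
After extraction, $g_n^{\pm1}o$ converges to some $\xi^\pm\in S$.
Replacing $g_n$ by $g_nh$, for a fixed $h\in\Gamma$, changes the two distances by a bounded amount, preserves $\xi^+$, and replaces $\xi^-$ by $h^{-1}\xi^-$.
Since $\Gamma$ has no common fixed point on~$S$, we may assume that $\xi^+\ne\xi^-$.

The M\"obius maps $g_n^{\pm1}$ converge to $\xi^\pm$ locally uniformly on $S\setminus\{\xi^\mp\}$, so they eventually send any given small arc around~$\xi^\pm$ into itself.
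Hence the two fixed points of~$g_n$ tend to $\xi^+$ and~$\xi^-$, and the hyperbolic axis of~$g_n$ stays at bounded distance from~$o$.

A shortest $F_0$-loop in the class of~$g_n$ lifts to a $g_n$-invariant geodesic line, which is minimizing.
By the Morse lemma, this line follows the axis, so it contains a point $x_n$ at bounded distance from~$o$.
Therefore
\[
d_{F_0}(o,g_no)-O(1)\le d_{F_0}(x_n,g_nx_n)=\MLS_{F_0}(g_n)\le\MLS_F(g_n)\le d_F(o,g_no),
\]
a contradiction.
\end{proof}

\section{Busemann functions} \label{sec:busemann}

In this section, we describe the rays from a point of~$X$ to the circle at infinity, first for an arbitrary metric~$F$, then in the absence of conjugate points.

\begin{definition}
The \emph{covector} of a ray $\gamma$ is $\Leg(\dot\gamma(0))$.
For $x\in X$ and $\xi\in S$, let $Q(x,\xi)\subseteq U_x^*$ be the set of covectors of the rays from $x$ to~$\xi$.
These sets are permuted by~$\Gamma$.
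Since a limit of rays is a ray and endpoints pass to the limit, the set-valued map $Q$ has a closed graph.
\end{definition}

We begin with the usual construction of Busemann functions, with the sign chosen so that they increase towards~$\xi$.

\begin{proposition} \label{prop:busemann}
For every $\xi\in S$, there are a function $b_\xi:X\to\R$ and covectors $q(x,\xi)\in Q(x,\xi)$, for $x\in X$, such that:
\begin{enumerate}
\item $b_\xi(y)-b_\xi(x)\le d_F(x,y)$ for all $x,y\in X$; \label{b1}
\item the ray $\gamma$ with covector $q(x,\xi)$ satisfies $b_\xi(\gamma(t))=b_\xi(x)+t$; \label{b2}
\item for every smooth curve $c$, we have $(b_\xi\circ c)'(t)=q(c(t),\xi)(\dot c(t))$ whenever the derivative exists. \label{b3}
\end{enumerate}
In particular, $b_\xi$ is Lipschitz and $db_\xi=q(\cdot,\xi)$ almost everywhere.
\end{proposition}

\begin{proof}
Take points $z_n\in X$ tending to~$\xi$.
The functions $d_F(o,z_n)-d_F(\cdot,z_n)$ vanish at~$o$ and satisfy~\eqref{b1}, so a subsequence converges locally uniformly to a function $b_\xi$ satisfying~\eqref{b1}.
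Given $x$, the $n$-th function increases at unit speed along a minimizing segment from $x$ to~$z_n$.
A further subsequence of these segments converges to a ray $\gamma$ from $x$ to~$\xi$, which satisfies~\eqref{b2}.
Let $q(x,\xi)$ be its covector.

By \eqref{b1} and~\eqref{b2}, the function $b_\xi+d_F(\cdot,\gamma(\varepsilon))$ is minimal at~$x$.
For small $\varepsilon>0$, the second summand is smooth near~$x$, with differential $-q(x,\xi)$ at~$x$ by the first variation formula.
This gives~\eqref{b3}.
\end{proof}

The next proposition is where dimension two is essential.
It is the analogue at infinity of the cyclic order lemma in~\cite[\S2]{Iva}.

\begin{proposition} \label{prop:cyclic}
For every $x\in X$, the map $q(x,\cdot):S\to U_x^*$ is injective and preserves the cyclic order.
Moreover, $Q(x,\xi)$ is a single point for all but countably many $\xi\in S$.
\end{proposition}

\begin{proof}
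Two distinct rays from $x$ do not meet again in~$X$, since switching from one to the other would produce a minimizing path with a corner.
Three rays with distinct endpoints are thus simple arcs from $x$ to the boundary of the disc $X\cup S$, disjoint except at~$x$.
By the Jordan curve theorem, their initial directions have the same cyclic order as their endpoints.

Two distinct rays from $x$ to the same point $\xi$ form, together with~$\xi$, a Jordan curve.
Call its inside a \emph{sector}.
A ray from $x$ that starts into this sector cannot leave it, so it ends at~$\xi$.
Sectors with different endpoints are therefore disjoint, since neither meets the boundary of the other.
As sectors are open, only countably many endpoints occur.
\end{proof}

Now let $F_0$ be a metric without conjugate points.
We mark the objects attached to it with an index~$0$, except that we write $p(x,\xi)$ for its covectors.
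The next statement is the classical divergence of rays~\cite{MH,Gre}.

\begin{proposition} \label{prop:unique}
There is exactly one $F_0$-ray from any $x\in X$ to any $\xi\in S$.
Consequently:
\begin{enumerate}
\item $p$ is continuous and $\Gamma$-equivariant, and $p(x,\cdot):S\to U^*_{0,x}$ is an orientation-preserving homeomorphism;
\item $b^0_\xi(y)-b^0_\xi(x)$ is a continuous $\Gamma$-invariant function of $(x,y,\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that two rays from $x$ end at~$\xi$.
Every geodesic starting from $x$ into their sector is a ray, so it ends at~$\xi$.
We obtain an arc of unit vectors $v_s$, $s\in I$, whose rays all stay within distance $D$ of one hyperbolic ray.
The set
\[
\Sigma_T=\{\exp_x(tv_s)\mid s\in I,\ 0<t\le T\}
\]
thus has hyperbolic area $O(T)$.

The coordinates $(s,t)$ are injective on~$\Sigma_T$.
For a suitable parametrization of the arc, the Jacobi field $\partial_s\exp_x(tv_s)$ is $J_s(t)$ times a unit normal, where
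\[
J_s''+K_sJ_s=0,\qquad J_s(0)=0,\qquad J_s'(0)=1,
\]
and $K_s(t)$ is the flag curvature along the geodesic.
By compactness of~$M$, the area of~$\Sigma_T$ is at least a positive constant times $\int_I\int_0^TJ_s\,dt\,ds$.

Fix $s$.
As there are no conjugate points, the same equation has a solution $Y$ with $Y(-1)=0$ and $Y(0)=1$, and both $J_s$ and $Y$ are positive for $t>0$.
Their Wronskian is constant, which gives $(Y/J_s)'=-J_s^{-2}$.
Hence $\int_1^\infty J_s^{-2}\,dt$ is finite.
H\"older's inequality
\[
(T-1)^3\le\Bigl(\int_1^TJ_s\,dt\Bigr)^2\int_1^\infty J_s^{-2}\,dt
\]
now shows that $\frac1T\int_0^TJ_s\,dt\to\infty$.
By Fatou's lemma, the area of~$\Sigma_T$ is not $O(T)$, a contradiction.

So $Q_0$ is single-valued.
It follows that $p$ is equivariant and has a closed graph, hence is continuous.
The map $p(x,\cdot)$ is onto because all geodesics are minimizing, and Proposition~\ref{prop:cyclic} completes the proof of~(1).
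Finally, $b^0_\xi(y)-b^0_\xi(x)$ is the integral of $p(\cdot,\xi)$ along the hyperbolic segment from $x$ to~$y$, which gives~(2).
\end{proof}

\section{Mixed area} \label{sec:mixed}

In this section, $F_0$ has no conjugate points and $F$ is any metric satisfying~\eqref{eq:distance}.
We define their mixed area and compare it with both areas.

\medskip

By Proposition~\ref{prop:cyclic}, the total variation of $q(x,\cdot)$ is at most the length of~$U_x^*$, which is bounded independently of~$x$.
Let $\psi$ be a continuous $\Gamma$-invariant function on $X\times S$.
For cyclically ordered points $\xi_1,\dots,\xi_n$ of~$S$, with $n\ge3$ and indices modulo~$n$, write $\psi_k$, $p_k$, $q_k$ for the values at $(x,\xi_k)$.
As the mesh tends to zero, the sums
\begin{equation} \label{eq:sums}
\sum_k\psi_k\,(q_{k+1}-q_k)\qquad\text{and}\qquad\sum_kp_k\wedge(q_{k+1}-q_k)
\end{equation}
remain uniformly bounded and converge, for every~$x$, to the Stieltjes integrals $\oint\psi\,\delta q$ and $\oint p\wedge\delta q$.
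These are a bounded measurable $1$-form and $2$-form on~$X$.

Although $q$ involves choices, \emph{these two forms are $\Gamma$-invariant}.
Indeed, at a given~$x$, they can be computed using only points $\xi_k$ for which $Q(x,\xi_k)$ is a single point, and $Q$ is equivariant.

\begin{definition}
The \emph{mixed area} of $F_0$ and $F$ is
\[
\A=\frac1{2\pi}\int_M\oint p\wedge\delta q=\frac1{2\pi}\int_M\oint q\wedge\delta p .
\]
The two expressions agree since $\sum p_k\wedge(q_{k+1}-q_k)=\sum q_k\wedge(p_k-p_{k-1})$.
\end{definition}

The lower bound comes from averaging along the geodesic flow $\phi_t$ of~$F_0$.

\begin{proposition} \label{prop:lower}
We have $\area(F_0)\le\A$.
\end{proposition}

\begin{proof}
For $v\in U_{0,x}$, let $\xi(v)$ be the endpoint of the $F_0$-ray tangent to~$v$, and set
\[
f(v)=\max\{a(v)\mid a\in Q(x,\xi(v))\}.
\]
This function is bounded, upper semicontinuous and $\Gamma$-invariant.
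We have $f(v)\ge q(x,\xi(v))(v)$, with equality for all but countably many $v\in U_{0,x}$, by Propositions \ref{prop:cyclic} and~\ref{prop:unique}.
Change variables from $\xi$ to $p(x,\xi)\in U^*_{0,x}$ in the integral $\oint q\wedge\delta p$.
Lemma~\ref{lem:wedge} and~\eqref{eq:liouville}, applied to~$F_0$, then give
\[
2\pi\A=\int_{U_0M}f\,dm_0 .
\]

Let $c$ be the $F_0$-ray tangent to~$v$, and let $\xi=\xi(v)$.
Let $\gamma$ be the $F$-ray from $x$ with covector $q(x,\xi)$.
By the Morse lemma, $c(T)$ lies at uniformly bounded distance from a point $y$ of~$\gamma$.
Using Proposition~\ref{prop:busemann} and then~\eqref{eq:distance}, we get
\begin{align*}
\int_0^Tf(\phi_tv)\,dt&\ge b_\xi(c(T))-b_\xi(x)\ge b_\xi(y)-b_\xi(x)-O(1)\\
&=d_F(x,y)-O(1)\ge d_F(x,c(T))-O(1)\ge T-O(1),
\end{align*}
with errors bounded independently of $v$ and~$T$.
Integrating with respect to the invariant measure~$m_0$ yields
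\[
2\pi\A\,T\ge\bigl(T-O(1)\bigr)\,2\pi\area(F_0).
\]
Divide by $T$ and let $T\to\infty$.
\end{proof}

For the upper bound, we modify $b^0_\xi$ by an invariant function to make it Lipschitz for~$F$ with constant close to one.
This function plays the role of a sub-action in ergodic optimization; compare~\cite{LT}.

\begin{proposition} \label{prop:upper}
We have $\A\le\area(F)$.
\end{proposition}

\begin{proof}
Fix $\kappa>1$ and define
\[
u_\xi(x)=\sup_{y\in X}\bigl(b^0_\xi(y)-\kappa\,d_F(x,y)\bigr),\qquad \psi(x,\xi)=u_\xi(x)-b^0_\xi(x).
\]
By~\eqref{eq:distance},
\[
b^0_\xi(y)-b^0_\xi(x)-\kappa\,d_F(x,y)\le C-(\kappa-1)\,d_F(x,y),
\]
and the left-hand side vanishes at $y=x$.
So only the points $y$ with $d_F(x,y)\le C/(\kappa-1)$ matter in the supremum.
By Proposition~\ref{prop:unique}.(2), the function $\psi$ is finite, continuous and $\Gamma$-invariant.
The triangle inequality gives $u_\xi(x')-u_\xi(x)\le\kappa\,d_F(x,x')$, so $du_\xi\in\kappa B_x^*$ for almost every~$x$.

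Take $\xi_1,\dots,\xi_n$ as in~\eqref{eq:sums}, and write $u_k=u_{\xi_k}$ and $\Delta_k=q_{k+1}-q_k$.
By Proposition~\ref{prop:cyclic}, the positive arcs from $q_k$ to $q_{k+1}$ cover $U_x^*$ exactly once.
Hence Lemma~\ref{lem:wedge} gives, for almost every~$x$,
\begin{equation} \label{eq:pointwise}
\sum_kdu_k\wedge\Delta_k=\sum_k\int_{q_k}^{q_{k+1}}du_k\wedge\delta\eta\le\kappa\oint_{U_x^*}\eta\wedge\delta\eta .
\end{equation}

Choose a smooth compactly supported function $\rho\ge0$ on~$X$ such that $\sum_{g\in\Gamma}\rho\circ g=1$.
If $\omega$ is a $2$-form and $\sigma$ is a $1$-form, both bounded, measurable and $\Gamma$-invariant, then summing over the translates of a fundamental domain gives
\begin{equation} \label{eq:unfold}
\int_X\rho\,\omega=\int_M\omega\qquad\text{and}\qquad\int_Xd\rho\wedge\sigma=0 .
\end{equation}

The form $\Delta_k$ is the differential of the Lipschitz function $b_{\xi_{k+1}}-b_{\xi_k}$, and $\rho\psi_k$ is Lipschitz with compact support.
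Stokes' formula, which extends to Lipschitz functions by mollification, shows that $\int_Xd(\rho\psi_k)\wedge\Delta_k=0$.
Since $d\psi_k=du_k-p_k$, we obtain
\[
\int_X\rho\sum_kp_k\wedge\Delta_k=\int_X\rho\sum_kdu_k\wedge\Delta_k+\int_Xd\rho\wedge\sum_k\psi_k\Delta_k .
\]
By \eqref{eq:pointwise}, \eqref{eq:unfold} and~\eqref{eq:liouville}, the first term on the right is at most $2\pi\kappa\area(F)$.
Let the mesh tend to zero.
Dominated convergence in the other two terms yields
\[
2\pi\A\le2\pi\kappa\area(F)+\int_Xd\rho\wedge\oint\psi\,\delta q .
\]
The last integral vanishes by~\eqref{eq:unfold}, because $\oint\psi\,\delta q$ is $\Gamma$-invariant.
It remains to let $\kappa\to1$.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

We now assemble the two estimates.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Lifting to a double cover doubles both areas and preserves the hypotheses, since homotopies of loops lift.
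So we may assume that the surface is oriented.
Proposition~\ref{prop:distance} gives~\eqref{eq:distance}, and Propositions \ref{prop:lower} and~\ref{prop:upper} give
\[
\area(F_0)\le\A\le\area(F). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:CS}]
A Finsler metric with Anosov geodesic flow on a closed manifold has no conjugate points~\cite{PP}.
Moreover, a closed $3$-manifold carrying an Anosov flow has a fundamental group of exponential growth~\cite{PT}.
The unit tangent bundle of a closed surface with $\chi\ge0$ has a virtually abelian fundamental group, so our surface has $\chi<0$.
Theorem~\ref{theo:main} applies.
\end{proof}

\section{Open question} \label{sec:open}

The question in~\cite[\S15]{CS} is also posed in higher dimensions.
Our argument says nothing there, since it depends on the cyclic order.

On surfaces, we have not discussed the equality case.
Equality does not force an isometry between Finsler metrics, as the deformations of~\cite[\S14]{CS} show, whereas it does in the setting of Theorem~\ref{theo:CD}.

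\begin{question}
Suppose that the two metrics in Theorem~\ref{theo:main} are Riemannian and have the same area.
Are they isometric?
\end{question}

By Theorem~\ref{theo:main}, a positive answer would imply marked length spectrum rigidity for Riemannian metrics without conjugate points on surfaces of negative Euler characteristic.

\end{document}
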